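# Unlimited binding and anomalous halos in droplets of a binary magnetic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which interactions allow a large binary magnetic gas (BMG) to self-bind in extended meanfield theory, and prove that binding then occurs at every population ratio. We also find how many atoms of a non-self-binding component a droplet holds at a given binding energy. The captured atoms add to the magnetic moment and attract further atoms, so the bound number grows as a higher power of the droplet population than the first. The exponent varies continuously with the scattering length of the captured component and is fixed by zeros of Legendre functions. The proofs treat the full coupled theory, with no ansatz for the droplet shape.

**Introduction** – An ultracold Bose gas can hold itself together without a trap when quantum fluctuations arrest a meanfield collapse [1]. Such droplets have been observed in (i) magnetic gases [2] and (ii) non-magnetic mixtures [3]. The latter favour a fixed composition, and calculations find that a large excess of one component remains as a gas [4].

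After Er–Dy condensates were produced [5], Smith, Baillie and Blakie [6] and Bisset, Peña Ardila and Santos [7] predicted droplets in a BMG. Their phase diagrams, and later refinements [8], are numerical or variational. Reference [7] found droplets across the range of population imbalance for two components that can each self-bind. Reference [6] found that $10^4$ Dy atoms can hold 500 Er atoms that would not bind alone (see also Ref. [9] for fermionic impurities). Rigorous existence results are known for one component [10].

Here we prove an exact large-population self-binding criterion for the theory of Ref. [6], and obtain the capacity of a droplet to hold a second component. That component need not be a small perturbation: it forms a halo that can outnumber the droplet by a power of the droplet population. To our knowledge neither theorem has appeared before.

**Formalism** – The species have equal mass $m_a$, moments $\mu_i^m>0$ along $z$, scattering lengths $a_{ij}$ with $a_{ii}>0$, and dipole lengths $a_{ij}^{\rm dd}\propto\mu_i^m\mu_j^m$. In units with $\hbar^2/2m_a=24\pi a_{22}^{\rm dd}=1$, the free-space energy is

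$$E=\int\big[|\nabla\psi|^2+W(\mathbf n)\big]+\tfrac12D[M],\qquad W=\tfrac12\mathbf n\cdot A\mathbf n+\mathcal E_{\rm QF},\qquad A_{ij}=\frac{a_{ij}-a_{ij}^{\rm dd}}{3a_{22}^{\rm dd}}.\tag{1}$$

Here $\psi=(\psi_1,\psi_2)\in H^1(\mathbb R^3)$ may be taken nonnegative, $n_i=\psi_i^2$, $n=n_1+n_2$ and $N_i=\int n_i$. The magnetization is $M=qn_1+n_2$ with $q=\mu_1^m/\mu_2^m$. The dipolar term is $D[M]=\langle M,PM\rangle$, where $P$ is the Fourier multiplier $k_z^2/k^2$.

With its imaginary part discarded [6], $\mathcal E_{\rm QF}$ is a positive multiple of $\int_0^1du\sum_\pm\max(\lambda_\pm,0)^{5/2}$. The $\lambda_\pm$ are the eigenvalues of $\sqrt{n_in_j}\,[a_{ij}+a_{ij}^{\rm dd}(3u^2-1)]$. The sum is a $C^1$ function of the trace and discriminant, and the trace is positive near $u=1$. Hence $\mathcal E_{\rm QF}$ is $C^1$, with $\mathcal E_{\rm QF}\asymp n^{5/2}$ and $|\partial_i\mathcal E_{\rm QF}|\lesssim n^{3/2}$.

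Define $\phi=(-\Delta)^{-1}M$, the field $H=\nabla\phi_z$, and $B=H+M\hat z$. Then

$$\nabla\cdot B=0,\qquad D[M]=\int|H|^2=\min_{\nabla\cdot B'=0}\int|B'-M\hat z|^2.\tag{2}$$

The extended Gross–Pitaevskii equation (eGPE) is $(-\Delta+V_i)\psi_i=\mu_i\psi_i$, with $V_1=\partial_1W-q\phi_{zz}$ and $V_2=\partial_2W-\phi_{zz}$.

We write $f_\ell=\rho_\ell*f$, where $\rho_\ell$ is a smooth radial mollifier that is positive exactly on the open ball $\mathcal B_\ell$. Three elementary facts control kinetic energies:

- $|\nabla\sqrt{f+g}|^2\le|\nabla\sqrt f|^2+|\nabla\sqrt g|^2$.
- $\int|\nabla\sqrt{f_\ell}|^2\lesssim\ell^{-2}\int f$ for $f\ge0$.
- $|\nabla\sqrt f|^2\lesssim\|\nabla^2f\|_\infty$ for $f\geq0$.

The symbol $\lesssim$ hides constants independent of the atom numbers. With $N=N_1$ large, $a\lessapprox b$ means $a\lesssim N^{\epsilon'}b$ for every $\epsilon'>0$.

**Self-similar halo of a stable component** – Suppose $a_{22}>a_{22}^{\rm dd}$, and set

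$$\chi=\frac1{A_{22}}=\frac{3a_{22}^{\rm dd}}{a_{22}-a_{22}^{\rm dd}}.$$

Far from the droplet, the Thomas–Fermi approximation at $\mu_2=0$ gives $n_2=\chi(\phi_{zz})_+$, that is,

$$-\Delta\phi=\chi(\phi_{zz})_+.\tag{3}$$

We do not assume this approximation. We use Eq. (3) only to build comparison functions. Equations of this type have fundamental solutions with anomalous exponents [11]. Here the solution can be found by matching Legendre functions on a cone, as is done for conical fluid tips [12].

For $1<\nu\le2$, let $\theta_a$ be the first zero of $P_\nu(\cos\theta)$. Let $\theta_b<\pi/2$ be the zero nearest the equator of

$$U_\nu(\theta)=P_\nu(\cos\theta)+P_\nu(-\cos\theta),$$

which is negative at the equator. Then $\nu(\nu+1)$ is the lowest Dirichlet eigenvalue of both the cap $\theta<\theta_a$ and the belt $\theta_b<\theta<\pi-\theta_b$.

The two angles coincide at $\nu=2$. As $\nu\downarrow1$, both domains grow strictly and continuously, and $\theta_a\to\pi/2$. There is therefore a unique $\nu\in(1,2)$ with

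$$\frac{\tan\theta_a(\nu)}{\tan\theta_b(\nu)}=\sqrt{1+\chi}.\tag{4}$$

We set $\kappa=2-\nu$ and $\alpha=1-\kappa$. Both lie in $(0,1)$.

Let $\mathcal C$ be the double cone $|\cos\theta|>\cos\theta_b$, and let $r',\theta'$ be the polar coordinates of $(x,y,|z|/\sqrt{1+\chi})$. By Eq. (4), $\mathcal C=\{\theta'<\theta_a\}$. For $p=-\nu-1$ or $p=\nu$, consider the function equal to

$$r'^{\,p}P_\nu(\cos\theta')\ \text{ in }\mathcal C,\qquad c\,r^pU_\nu(\theta)\ \text{ outside},\qquad c>0.$$

It vanishes on $\partial\mathcal C$. Inside, it is positive and annihilated by $\Delta+\chi\partial_z^2$. Outside, it is negative and harmonic.

For $p=-\nu-1$, call it $h$, and choose $c$ to match the fluxes across $\partial\mathcal C$. Then $\Delta h+\chi\partial_z^2h_+=0$ away from the origin. Put $\Gamma=(-\Delta)^{-1}\chi h_+$. The difference $\Gamma_{zz}-h$ is harmonic away from the origin and homogeneous of noninteger degree, so it vanishes. Thus

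$$-\Delta\Gamma=\chi(\Gamma_{zz})_+,\qquad\Gamma\asymp|x|^{-\alpha},\tag{5}$$

where $\Gamma$ is homogeneous and $C^2$ away from the origin.

For $p=\nu$, call it $v$, and choose $c$ to make $v$ continuously differentiable. Then $\Delta v+\chi1_{\mathcal C}v_{zz}=0$. Put $\Omega=v_{zz}$. We have $\partial_z(r^\nu P_\nu)=\nu r^{\nu-1}P_{\nu-1}$ and $P_{-\kappa}(t)={}_2F_1(\kappa,1-\kappa;1;\frac{1-t}2)>0$. These facts and the same homogeneity argument give

$$\Omega\asymp|x|^{-\kappa},\qquad-P(\chi1_{\mathcal C}\Omega)=\Omega.\tag{6}$$

**Self-binding and capacity of BMG droplets** – Call the mixture *attractive* if $\mathbf n\cdot A\mathbf n<0$ for some nonnegative densities. Explicitly, this means

$$A_{11}<0,\quad\text{or}\quad A_{22}<0,\quad\text{or, if neither holds,}\quad A_{12}<-\sqrt{A_{11}A_{22}}.\tag{7}$$

For the balanced interactions of Ref. [6], this reads $a_{ii}<\max(a_{ii}^{\rm dd},\,2a_{ii}^{\rm dd}-a_{12})$.

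**Theorem 1.** *A mixture that is not attractive has no local energy minimum at any nonzero atom numbers. For an attractive mixture there is an $N_*$ such that a ground state containing all the atoms exists for all $N_1,N_2\ge N_*$, with $\mu_1,\mu_2<0$. If $a_{11}<a_{11}^{\rm dd}$, this holds for $N_1\ge N_*$ and every $N_2>0$.*

Theorem 1 does not say how firmly excess atoms are held. To measure this, we fix $N_1=N$ and a binding energy $\mu=-\mu_2>0$, and minimize $E+\mu N_2$ with $N_2$ free. Each minimizer is a ground state for its own atom numbers. Define

$$L=N^{3/7},\qquad R=L\left(\frac{N^{-2/7}}{\mu}\right)^{1/(3-\kappa)},\qquad\beta=1+\frac{4\kappa}{7(1-\kappa)},$$

and let $\mathcal M(r)=\sup_x\int_{\mathcal B_r(x)}M$.

**Theorem 2.** *Let the mixture be attractive with $a_{22}>a_{22}^{\rm dd}$, and let $\mu=N^{-\gamma}$ with $2/7<\gamma\le2\beta$ fixed. Minimizers exist for large $N$, and every minimizer satisfies*

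$$N_2=N^{\,1+\frac{\kappa}{3-\kappa}\left(\gamma-\frac27\right)+o(1)},\qquad\mathcal M(r)=N^{1+o(1)}\left(\frac rL\right)^{\kappa}\quad(L\le r\le R).\tag{8}$$

At $\gamma=2\beta$ the bound number is $N^{\beta+o(1)}$. The exponents do not depend on $a_{11}$ or $a_{12}$, and $\beta\to\infty$ as $a_{22}\downarrow a_{22}^{\rm dd}$. For the Er parameters of Ref. [6], $a_{22}=80a_0$ and $a_{22}^{\rm dd}=65.5a_0$, Eq. (4) gives $\kappa\approx0.67$, $\theta_b\approx43^\circ$ and $\beta\approx2.1$.

The proofs follow. They use

$$\mu R^3=N(R/L)^\kappa,\qquad\mu R^2\ge1,\tag{9}$$

the second relation being equivalent to $\gamma\le2\beta$.

**The liquid core** – Consider a minimizer in the setting of Theorem 2. Its existence is shown below.

Let $e=\inf W/n_1<0$. This infimum is attained at some $\mathbf n^*$, because $W/n_1\ge-Cn+cn^{3/2}$ and $W/n_1\ge-Cn_1$. Put $G=W-en_1\ge0$, and fix $\delta$ so small that

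$$G\ge\tfrac12|e|n_1+\frac{n_2^2}{2\chi}\qquad\text{for }n\le2\delta.$$

Let $\omega(n)$ rise smoothly from $0$ for $n\le\delta$ to $\pi/2$ for $n\ge2\delta$. We split the state into a gas $g=n_2\cos^2\omega$ and a liquid $\mathbf s=(n_1,n_2\sin^2\omega)$, whose magnetization is $S=M-g$. Define

$$\mathfrak z=|\nabla\psi|^2+G-\frac{g^2}{2\chi}\ge0,\qquad\mathfrak e=\mathfrak z+\frac{g^2}{2\chi}+\mu n_2+\tfrac12|H|^2.$$

Write $X(Q)$, $Z(Q)$ and $m(Q)$ for the integrals of $\mathfrak e$, $\mathfrak z$ and $S$ over a set $Q$. Thus $X(\mathbb R^3)=E+\mu N_2-eN$.

For $n\le2\delta$ we have $S\lesssim\mathfrak z$. Indeed, $n_2^2-g^2\ge n_2s_2$, and $s_2>0$ requires one density to exceed $\delta/2$. With $\tau=\min(S,\delta,q\delta)$, it follows that

$$|\nabla\tau|+|\nabla\sqrt g|^2+|\nabla\sqrt{s_i}|^2\lesssim\mathfrak z,\qquad S+S^{5/2}\lesssim\tau^2+\mathfrak z.\tag{10}$$

As a trial state, take density $\mathbf n^*$ in a spheroid of radius $\asymp N^{2/7}$ and length $L$, smoothed over unit distance. Its area is $O(N^{5/7})$ and its demagnetizing factor is $O(N^{-2/7}\ln N)$. Hence

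$$X(\mathbb R^3)\lesssim N^{5/7}\ln N,\qquad\int M\lesssim N^{\gamma+1}.\tag{11}$$

These needle proportions are known for isolated ferromagnetic domains [13].

**Lemma 1.** *Let $Q$ be $\mathbb R^3$ or a cube of side $r\ge N^\epsilon L$, with $\epsilon>0$ fixed. Then*

$$m\lesssim X+ZX^{2/5},\qquad\text{and hence}\qquad m\lessapprox N^{2/7}X,\quad m^2\lessapprox L^3X.\tag{12}$$

*Moreover, $\mathcal M(L)\gtrapprox N$.*

*Proof.* All cubes are axis-parallel. We may assume $m\ge C'X$ with $C'$ large. Let $T$ be $\tau$ restricted to the octant of $Q$ with the largest $\int\tau^2$. For $\mathbb R^3$, take $T=\tau$ and $r=\infty$. By Eq. (10) and the trace inequality,

$$\langle T,M\rangle\gtrsim m,\qquad\int T\le m,\qquad\int|\nabla T|\lesssim Y:=Z+m/r.$$

Let $b\le\Lambda\le r/4$. Smooth $T$ over a distance $b$, then average it over vertical shifts up to $\Lambda$. Use one-sided kernels, so that the support stays in $Q$.

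Since $M\lesssim1+\mathfrak z$, the smoothing changes $\langle T,M\rangle$ by $O(bY+Z)$. The smoothed function $\tilde T$ has $\|\nabla\tilde T\|_2^2\lesssim Y/b$. Also, $\langle\partial_z\tilde T,M\rangle=-\langle\nabla\tilde T,H\rangle$ by Eq. (2), which controls the shifts. Therefore

$$m\lesssim bY+\Lambda\sqrt{XY/b}+mM_{\rm box},\tag{13}$$

where $M_{\rm box}$ is the largest mean of $M$ over a $b\times b\times2\Lambda$ box in $Q$.

Suppose also that $m\ge C'ZX^{2/5}$. Take $b=\min(cm/Z,m^{1/3})$ and $\Lambda=Cm/b^2$, with $c$ small and $C$ large. We treat $\mathbb R^3$ first, which yields $m\lessapprox N$. For a cube, the choice is then admissible because $\Lambda\lesssim m^{1/3}+X^{3/5}\lessapprox L$.

Now $bY\le2cm$ and $M_{\rm box}\lesssim C^{-1/2}$, so Eq. (13) gives $b^6\lesssim Xm$. Thus $m\lesssim X$ or $m^5\lesssim Z^6X$. Since $Z\le X$, both are impossible for large $C'$. This proves Eq. (12).

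Finally, apply Eq. (13) on $\mathbb R^3$ with $b=N^{2/7}/\ln^2N$ and $\Lambda=b^{3/2}$. The first two terms are $O(N/\ln N)$, while $m\ge qN$. Hence $M_{\rm box}\gtrsim1$, and $\mathcal M(L)\gtrsim b^{7/2}\gtrapprox N$. ∎

**Growth of the halo** – Adding a small multiple of $\varphi^2$ to $n_2$ cannot lower $E+\mu N_2$. Hence

$$\int\big[|\nabla\varphi|^2+(V_2+\mu)\varphi^2\big]\ge0.\tag{14}$$

Let $k=N^\epsilon$ with $0<\epsilon<1/7$, let $r\ge L$, and choose any origin. Set

$$f=\rho_r*(\chi\Omega1_{\mathcal C\cap\mathcal B_{kr}}),$$

so that $\|f\|_\infty\lesssim r^{-\kappa}$ and $\int f\lesssim(kr)^{3-\kappa}$. Equation (6) gives

$$-Pf-f/\chi\ \ge\ \rho_r*(\Omega1_{\mathcal C^c})+(P\rho_r)*(\chi\Omega1_{\mathcal C\setminus\mathcal B_{kr}}).$$

We use this for $|x|\le4kr$, with $|P\rho_r|\lesssim(r+|x|)^{-3}$. For $|x|>4kr$ we use $f=0$ and $|Pf|\lesssim|x|^{-3}\int f$. The result is

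$$-Pf-\frac f\chi\ \ge\ cr^{-\kappa}1_{\mathcal B_{r/2}}-\frac{C(kr)^{-\kappa}\ln k}{(1+|x|/kr)^3}.\tag{15}$$

Insert $\varphi=\sqrt f\cos\omega$ in Eq. (14). Where $\cos\omega\ne0$, we have $\partial_2W\le M/\chi+C(n_1+n_2^{3/2})$. The set $\{n>\delta\}$ has volume $\lesssim m+X\lessapprox N$, so the integral of $|H|$ over it is $\lessapprox N^{6/7}$. Using Cauchy–Schwarz on the $n_2^{3/2}$ term, we obtain

$$\int M\left(-Pf-\frac f\chi\right)\lessapprox(\mu+r^{-2})(kr)^{3-\kappa}+r^{-\kappa}\Big[N^{6/7}+\sqrt{N^{5/7}\mathcal M(kr)}\Big].$$

A dyadic decomposition and Eq. (11) give $\int M(1+|x|/kr)^{-3}\lesssim\mathcal M(kr)\ln N$. Combining these bounds with Eq. (15) and optimizing the origin yields

$$\mathcal M(r)\lessapprox k^{-\kappa}\mathcal M(kr)+k^3(\mu r^3+r)+N^{6/7}.\tag{16}$$

By Eq. (9), $\mu r^3+r\le2N(r/L)^\kappa(r/R)^\alpha$ for $r\le R$. For $r\le Rk^{-4/\alpha}$, the last two terms of Eq. (16) are therefore smaller than $N(r/L)^\kappa$ by a power of $N$.

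Start from Lemma 1 and iterate Eq. (16) a bounded number of times. Since $\epsilon$ is arbitrary and $\mathcal M$ is monotone,

$$\mathcal M(r)\gtrapprox N(r/L)^\kappa\qquad(L\le r\le R).$$

As $N_2\ge\mathcal M(R)-qN$, both lower bounds in Eq. (8) follow.

**Existence of BMG droplets** – If the mixture is not attractive, the kinetic, two-body and fluctuation energies are all nonnegative. Any expansion at fixed atom numbers then lowers $E$, which proves the first claim of Theorem 1.

For an attractive mixture, minimize $E$ subject to $\int n_i\le N_i$. Minimizing sequences are bounded in $H^1$ because $W\ge-Cn$. A long spheroid with $W<0$ shows that the infimum is negative in the ranges stated in the theorem.

We use the profile decomposition [14]. Along a subsequence, a bounded $H^1$ sequence is a sum of fixed profiles whose separations diverge, plus a remainder that can be made arbitrarily small in $L^4\cap L^5$. The squared $L^2$ norms and gradient norms are asymptotically additive.

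The interaction terms decouple, so the infimum is at least the sum of the profile energies. Conversely, any states can be placed far apart to form a trial state. Hence no profile, or pair of profiles, can be replaced by a state of lower energy with no more atoms of either species.

Each nonzero component of a profile thus solves the eGPE with $\mu_i\le0$. Since $V_i\in L^2$, we get $\psi_i\in H^2$. Then $V_i$ is continuous and vanishes at infinity, and $\psi_i>0$.

We exclude $\mu_i=0$ by spherical averaging, an idea from Thomas–Fermi–von Weizsäcker theory [15]. Let $\langle\cdot\rangle_r$ denote the spherical mean. Newton's theorem gives

$$|\langle\phi_{zz}\rangle_r|\le\langle M\rangle_r+Cr^{-3}\!\int M,$$

so $\int_1^\infty r|\langle V_i\rangle_r|\,dr<\infty$. The equation $y_0''=|\langle V_i\rangle_r|y_0$ therefore has a solution with $y_0\to1$.

If $\mu_i=0$, Jensen's inequality shows that $y=r\exp\langle\ln\psi_i\rangle_r$ satisfies $y''\le|\langle V_i\rangle_r|y$. Then $y/y_0$ is a positive concave function of $\int dr/y_0^2$ on a half-line, so it is nondecreasing. This gives $\langle n_i\rangle_r\gtrsim r^{-2}$, contradicting normalizability.

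So $\mu_i<0$, and the profiles decay exponentially. Two profiles placed a large distance $d$ apart along $z$ then gain a dipolar energy $\asymp d^{-3}$, at an exponentially small overlap cost. Consequently there is exactly one profile, and it is a minimizer. Since $\mu_i<0$, each species that is present has its full atom number.

Suppose $\psi_2\equiv0$. Negative energy then requires $A_{11}<0$. The proofs of Lemma 1 and Eq. (16) apply to this one-component minimizer, with $e=\inf W(n_1,0)/n_1$, $\mu=0$ and any $\chi>0$. Equation (14) holds because atoms of species 2 are still available. At $r=L$ and $k=N^{1/100}$ we get

$$N\lessapprox k^{-\kappa}N+k^3L+N^{6/7},$$

which is false for large $N$.

By symmetry, $\psi_1\not\equiv0$ when $N_2$ is large. If $N_2$ is bounded and $A_{11}<0$, then $\psi_1\not\equiv0$ because the infimum tends to $-\infty$ with $N_1$. This proves Theorem 1.

The same profile argument applied to $E+\mu N_2$, with $\int n_1\le N$, gives the minimizers in Theorem 2.

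**Local behaviour away from the core** – For the upper bound we must show that fragments of liquid cannot accelerate the growth of the halo. Let $X_0=N^{5/7}/\ln^5N$, and let $tQ$ denote the concentric cube scaled by $t$.

**Lemma 2.** *Let $\eta=N^{-\epsilon}$ with $0<\epsilon<1/7$. Let $Q$ have side $r\ge\eta^{-3}L$ and $X=X(Q)\le X_0$. A bar denotes mollification at scale $\ell=\eta^2r$. Set*

$$F=-\Delta\bar\phi-\chi(\bar\phi_{zz})_+,\qquad\Phi=\sup_Q\phi_L,\qquad\mathcal R=\eta X+\eta^{-10}/r.$$

*Then*

$$X(\tfrac12Q)\lessapprox\eta^{-8}\Phi^2/r+\mathcal R,\qquad\int_{\frac12Q}F_+^2\lessapprox\mathcal R.\tag{17}$$

*Proof.* Call a quantity negligible if it is $\lessapprox\mathcal R$.

(i) *Trial states.* Put $w=\eta r$ and $b=w^{2/3}$. By the pigeonhole principle, some cubic shell $\Sigma\subset Q\setminus\frac34Q$ of thickness $3w$ has $X(\Sigma)\lesssim\eta X$.

Let $\xi$ equal 1 on a cube $Q_0$ and fall smoothly to 0 across the middle third $\Sigma'$ of the shell, with $|\nabla^j\xi|\lesssim w^{-j}$. Put $Q_1=Q_0\cup\Sigma$.

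Lemma 1 gives $\int_QM\lessapprox\sqrt{r^3X}$ and, on the support of $\xi$,

$$\|\bar S\|_2^2\lesssim m^2/\ell^3\lessapprox\eta^3X,\qquad\|\bar M\|_\infty\lessapprox\sqrt{X/\ell^3}\le N^{-2/7}.$$

The following quantities are therefore negligible:

$$X(\Sigma),\quad\frac mb,\quad m\|\bar M\|_\infty,\quad\int_{Q_0}\bar M^{5/2},\quad\ell^{-2}\!\int_QM,\quad\int_{\Sigma'}(\bar M^2+|\bar B|^2).\tag{18}$$

A flat cut through the liquid would cost too much dipolar energy, so we use a random, steeply serrated cut. On the circle, mollify the indicator of the arc $|t|<\pi\xi$ over a width $1/b$. Evaluate the result at $t=\mathbf p\cdot x+\vartheta$. Here $\vartheta$ is uniform, and $\mathbf p$ is independent and uniform in the horizontal disc of radius $1/b$. This gives

$$\zeta=\xi+\sum_{j\ne0}c_j(\xi)e^{ij(\mathbf p\cdot x+\vartheta)},\qquad|c_j|\le\frac1{|j|},\quad|c_j'|\le1,\quad c_j(0)=c_j(1)=0.$$

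We have $0\le\zeta\le1$, $\mathbb E\zeta=\xi$ and $|\nabla^2\zeta|\lesssim1$. At each point, $0<\zeta<1$ has probability $O(1/b)$.

The trial densities are

$$\mathbf n'=(1-\zeta)\mathbf s+\big(0,\ (1-\xi)g+g'\big).$$

Here either $g'=0$, or $g'=\xi\bar M-f$ with $0\le f\le\bar M$ supported in $\frac23Q$. The state is unchanged outside the support of $\xi$, and equals $(0,g')$ in $Q_0$.

(ii) *Local energy in $\Sigma'$.* Where $n\le2\delta$ or $\zeta=1$, we have $G(\mathbf n')\lesssim\mathfrak e+\bar M^2$. Where $n>2\delta$ and $\zeta=0$, we have $G(\mathbf n')\lesssim\mathfrak e+S\bar M$. Otherwise $G(\mathbf n')\lesssim\mathfrak e+S$.

The liquid kinetic energy density is $\lesssim\mathfrak e+S1_{0<\zeta<1}$. The gas kinetic energy in $\Sigma'$ is $\lesssim X(\Sigma)+\ell^{-2}\int_QM$. By Eq. (18), all these contributions have negligible expectation.

(iii) *Dipolar energy.* Since $D$ is quadratic,

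$$\mathbb ED[M']=D[(1-\xi)M+g']+\mathbb ED[(\zeta-\xi)S].$$

Averaging over $\vartheta$ removes the cross terms between different $j$. Averaging over $\mathbf p$ gives

$$\mathbb E\frac{k_z^2}{|\mathbf k+j\mathbf p|^2}\lesssim\frac{k_z^2\ln N}{k^2+j^2/b^2}+\frac1N.$$

This is immediate for $k\ge2|j|/b$. Otherwise the left side is at most $t^2\ln(1+t^{-2})$ with $t=|k_z|b/|j|$, which gives the bound.

Let $\mathbf Y=H+g\hat z$, so that $|\mathbf Y|^2\lesssim\mathfrak e$ and $B=\mathbf Y+S\hat z$. From $\nabla\cdot B=0$,

$$\partial_z(c_jS)=-\nabla\cdot(c_j\mathbf Y)+B\cdot\nabla c_j.$$

Using $\int_QS^2\lesssim m+X$, we find

$$\mathbb ED[(\zeta-\xi)S]\lessapprox\sum_{j\ne0}\frac1{j^2}\left[X(\Sigma)+\left(\frac{b^2}{w^2}+\frac1N\right)(m+X)\right].$$

This is negligible, because $b^2/w^2=1/b$.

For the mean term, let $\mathcal K=(-\Delta)^{-1}(\delta_0-\rho_\ell)$. This kernel is supported in $\overline{\mathcal B}_\ell$ and has $|\nabla\mathcal K|\lesssim|x|^{-2}$. Convolution with $\nabla^2\mathcal K$ is bounded on $L^2$.

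With $\mathbf a=\nabla\times(\mathcal K*B)$ we have $\nabla\times\mathbf a=B-\bar B$. We use $B'=B-\nabla\times(\xi\mathbf a)$ in Eq. (2). The corresponding trial field is

$$(1-\xi)H+\xi\bar B-g'\hat z-\nabla\xi\times\mathbf a.\tag{19}$$

To bound $\mathbf a$ on $\Sigma'$, let $S^z$ be the average of $S$ over vertical shifts up to $\ell$. Since $\partial_zS=-\nabla\cdot\mathbf Y$, both $\mathbf Y$ and $S-S^z$ contribute $O(\ell^2X)$ to $\|\mathbf a\|_2^2$.

For $S^z$, move the average onto the kernel, which is then bounded by $C/(\ell|x_\perp|)$. Its part with $|x_\perp|>1$ has squared $L^2$ norm $O(\ell^{-1}\ln\ell)$. The rest has $L^1$ norm $O(1)$. Young's inequality and Eq. (12) give

$$\int_{\Sigma'}|\mathbf a|^2\lesssim\ell^2X+\frac{m^2\ln\ell}{\ell}+m\lessapprox\ell^2X.$$

Since $\ell/w=\eta$, the energy of the field (19) in $\Sigma'$ is negligible.

(iv) *Comparison.* Any state with $N_1'\le N$ has $X(\mathbb R^3)\ge\lambda N_1'$, where $\lambda N$ is the minimal value at $N$ atoms. To see this, dilate the state at fixed densities until it has $N$ atoms of species 1. No term of $X$ grows faster than the volume.

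Comparing the minimizer with the trial states gives, up to negligible terms,

$$X(Q_0)\le\int_{Q_0}\left[|\nabla\sqrt{g'}|^2+\frac{g'^2}{2\chi}+\tfrac12|\bar B-g'\hat z|^2\right]+\mu\int g'+\frac\lambda q\,m(Q_1).\tag{20}$$

We have $\lambda+\mu\lesssim N^{-2/7}\ln N$ and $X_0^{2/5}=N^{2/7}/\ln^2N$. Lemma 1 thus gives $(\mu+\lambda/q)\,m(Q_1)\le\frac12Z(Q_0)$, up to negligible terms.

Choosing $g'=0$ and using $|\bar B|\lesssim|\nabla^2\bar\phi|\lesssim\Phi/\ell^2$ proves the first bound in Eq. (17).

For the second, take

$$g'=\xi\bar M-f,\qquad f=\frac{\xi_0(F-f_0)_+}{1+\chi},\qquad f_0=\frac1{\eta\ell^2},$$

where $\xi_0$ is a smooth cutoff equal to 1 on $\frac12Q$ and supported in $\frac23Q$.

Since $F=\min(\bar M,\bar M-\chi\bar H_z)$, we have $g'\gtrsim\bar M$ in $Q_0$, and $\bar M\ge f_0$ wherever $f\neq0$. Also $\|\nabla f\|_2^2\lessapprox X/\ell^2$. The kinetic term in Eq. (20) is therefore negligible.

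Expanding the square, the rest of the integrand is at most

$$\frac{\bar M^2}{2\chi}+\tfrac12|\bar H|^2-\frac{1+\chi}{2\chi}f^2.$$

By Jensen's inequality and the bound on $\bar S$, the first two terms integrate to at most $\int_{Q_0}(g^2/2\chi+|H|^2/2)$, up to negligible terms. Also,

$$\mu\int g'\le\mu\int_{Q_0}n_2+\mu\,m(Q_1)+X(\Sigma).$$

All the non-negligible terms are absorbed by $X(Q_0)$, so $\int f^2$ is negligible. Since $f_0^2r^3=\eta^{-10}/r$, the lemma follows. ∎

Now let $r\ge N^\epsilon L$ and $X(Q)\le X_0$. Iterate the first bound in Eq. (17) a bounded number of times on nested subcubes, with $\eta^{-1}$ an arbitrarily small power of $N$. Covering $\frac12Q$ by the smallest cubes gives, for any fixed $p$,

$$X(\tfrac12Q)\lessapprox(1+\Phi^2)/r+N^{-p}X(Q).\tag{21}$$

**Upper bound on the halo** – In each coordinate direction, divide space into $O(\ln^6N)$ slabs, each with $X\le X_0$. Let $x_1,\dots,x_J$ be the vertices of the resulting grid, so that $J\lessapprox1$. A cube containing no vertex lies in a slab, and so has $X(Q)\le X_0$.

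Let $d(x)$ be the distance to the nearest vertex. With $K=N^{4/7}L^\alpha$ and $\sigma=1/\ln N$, define

$$\Psi=1+\sum_{j=1}^J\big[K\,\Gamma(x-x_j)^{1-\sigma}+\Gamma(x-x_j)^{\sigma}\big].$$

Let $\mathcal A=\Delta+a(x)\partial_z^2$ with any $0\le a\le\chi$. Equation (5) gives $-\mathcal A\Gamma\ge0$, and homogeneity gives $|\nabla\Gamma|\ge\alpha\Gamma/|x|$. Hence $-\mathcal A\Gamma^s\ge s(1-s)\alpha^2\Gamma^s/|x|^2$ for $0<s<1$. Fixing $p=3\gamma+3$, we obtain

$$-\mathcal A\Psi\gtrapprox\Psi/d^2\qquad(0<d\le2N^p).\tag{22}$$

We also need a comparison of mollification scales. For $\ell\ge L$, superharmonicity of $\phi$ and Lemma 1 give

$$0\le\phi_L(x)-\phi_\ell(x)\lesssim\int_{\mathcal B_\ell}\frac{M(x+y)}{L+|y|}\,dy\lessapprox\sqrt{\ell X(Q)},\tag{23}$$

where $Q\supset\mathcal B_\ell(x)$ is any set allowed in that lemma.

We claim that $\phi_L\lessapprox\Psi$. Let $t=\max(\phi_L/\Psi)$, attained at $x_0$. Fix a small $\epsilon>0$ and suppose $t>N^{3\epsilon}$. There are three cases for $d=d(x_0)$.

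(i) *$d\le N^\epsilon L$.* Put $\ell=N^{2\epsilon}L$. Then $\phi_\ell(x_0)\lessapprox tK\ell^{-\alpha}$, while $\phi_L(x_0)\gtrsim tK(N^\epsilon L)^{-\alpha}$, which is larger by a power of $N$. Equation (23) on $\mathbb R^3$ gives $tN^{4/7-\alpha\epsilon}\lessapprox N^{4/7+\epsilon}$, a contradiction.

(ii) *$d>N^p$.* Let $Q$ be centred at $x_0$ with side $d/2$. Equations (11) and (21) give $X(\frac12Q)\lessapprox N^{-\gamma-1}$. Hence $\int_{\frac12Q}M\le m+X/\mu\lessapprox N^{-1}$. The remaining magnetization is at distance $\gtrsim N^p$. Thus $\phi_L(x_0)<1\le\Psi(x_0)$, a contradiction.

(iii) *$N^\epsilon L<d\le N^p$.* Take the same $Q$, of side $r=d/2$. On it, $\Phi\asymp t\Psi\ge N^{3\epsilon}$. Equation (21) gives $X(\frac12Q)\lessapprox\Phi^2/r$. Lemma 2 on $\frac12Q$, with $\eta=N^{-\epsilon/4}$, then gives

$$\|F_+\|_{L^2(\frac14Q)}\lessapprox\Phi\sqrt{\eta/r}.$$

By Eq. (23), $\bar\phi\le t\Psi$ everywhere, with a gap $\lessapprox\eta\Phi$ at $x_0$.

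Choose a smooth $a(x)\in[0,\chi]$ such that $a\bar\phi_{zz}$ approximates $\chi(\bar\phi_{zz})_+$ uniformly, as closely as needed. By Eq. (22), there is a $\sigma'\gtrapprox1$ for which

$$u=\bar\phi-t\Psi+\sigma'\Phi\left(1-\frac{64|x-x_0|^2}{r^2}\right)$$

satisfies $-\mathcal Au\le F_+$ in $\frac14Q$. Moreover, $u\le0$ on the boundary of $\frac14Q$, and $u(x_0)\gtrapprox\Phi$.

We finish with an estimate of Cordes type. For $v\in H^2\cap H_0^1$ on a cube, a sine expansion gives $\int v_{zz}\mathcal Av\ge\|v_{zz}\|_2^2$. Hence $\|\Delta v\|_2\le(1+\chi)\|\mathcal Av\|_2$, independently of the derivatives of $a$.

The continuity method then solves $-\mathcal Av=F_+$ on $\frac14Q$, and Sobolev embedding gives $\|v\|_\infty\lesssim r^{1/2}\|F_+\|_2$. The maximum principle yields

$$\Phi\lessapprox u(x_0)\le v(x_0)\lessapprox\sqrt\eta\,\Phi,$$

a contradiction. The claim is proved.

For $L\le r\le R$, average $\phi_L\lessapprox\Psi$ over any ball of radius $r$. With Eq. (9), this gives

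$$\mathcal M(r)\lessapprox r+Kr^\kappa\lesssim N(r/L)^\kappa.$$

The region $d\le R$ therefore contains $\lessapprox\mu R^3$ atoms.

For $d\gtrsim R$ we have $\phi_L\lessapprox KR^{-\alpha}=\mu R^2$. Cover each dyadic layer $d\asymp r\ge R$ by $O(J)$ cubes $\frac12Q$, where $Q$ has side $\asymp r$ and contains no vertex. Summing Eq. (21) over these cubes gives

$$\mu\int_{d\ge R}n_2\lessapprox(\mu R^2)^2/R.$$

Hence $N_2\lessapprox\mu R^3=N(R/L)^\kappa$, which completes the proof of Theorem 2.

**Conclusions and outlook** – Equation (7) is the exact large-population self-binding criterion for a BMG, covering miscible and immiscible states together. A large magnetic droplet binds any number of atoms of a second magnetic component, whatever the interspecies scattering length. When that component is stable by itself, the number held at a given binding energy obeys the superlinear law (8).

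These are theorems about the zero-temperature functional (1), rather than the many-body Hamiltonian. We have not determined $N_*$ or the subleading factors in Eq. (8). We have proved the exponent of the biconical solution (5) for the ground state, but not convergence of the density to its angular profile.

The outer halo is weakly bound and would be sensitive to temperature and atom loss. Finding the atom numbers at which the power law becomes visible is a natural task for eGPE calculations.

**References**

1. D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).
2. M. Schmitt *et al.*, Nature **539**, 259 (2016).
3. C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).
4. T. A. Flynn *et al.*, "Quantum droplets in imbalanced atomic mixtures," arXiv:2209.04318; J. C. Pelayo *et al.*, arXiv:2506.09314.
5. A. Trautmann *et al.*, Phys. Rev. Lett. **121**, 213601 (2018).
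6. J. C. Smith, D. Baillie and P. B. Blakie, "Quantum droplet states of a binary magnetic gas," Phys. Rev. Lett. **126**, 025302 (2021); arXiv:2007.00366.
7. R. N. Bisset, L. A. Peña Ardila and L. Santos, "Quantum droplets of dipolar mixtures," Phys. Rev. Lett. **126**, 025301 (2021).
8. J. C. Smith, P. B. Blakie and D. Baillie, "Approximate theories for binary magnetic quantum droplets," arXiv:2107.09818.
9. M. Wenzel, T. Pfau and I. Ferrier-Barbut, Phys. Scr. **93**, 104004 (2018).
10. A. Triay, arXiv:1904.10672; Y. Luo and A. Stylianou, arXiv:1902.05591.
11. S. N. Armstrong, B. Sirakov and C. K. Smart, "Fundamental solutions of homogeneous fully nonlinear elliptic equations," arXiv:0910.4002.
12. H. Li, T. C. Halsey and A. Lobkovsky, Europhys. Lett. **27**, 575 (1994).
13. H. Knüpfer and F. Nolte, "Optimal shape of isolated ferromagnetic domains," SIAM J. Math. Anal. **50**, 5857 (2018); H. Knüpfer and D. Stantejsky, arXiv:2201.02384.
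14. T. Hmidi and S. Keraani, Int. Math. Res. Not. **2005**, 2815.
15. E. H. Lieb, Rev. Mod. Phys. **53**, 603 (1981), Sec. VII.
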